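\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{Step #1:}}

\title{\bf Superdiffusion limit for a Lorentz gas with infinitely many defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

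\begin{document}
\maketitle

\begin{abstract}
We study a planar periodic Lorentz gas, possibly with infinite horizon, in which infinitely many scatterers have been added, erased or deformed. Suppose that the disc of radius $R$ contains $O(R^\delta)$ defects, with $\delta<1$, and that long flights remain close to finitely many directions. We couple the first $n$ collisions with those of the periodic gas, up to an error $n^{\delta/2+\epsilon}$. The particle therefore has the same Brownian limit as in the periodic gas, with the normalization $\sqrt{n\log n}$ when there are two non-parallel corridors. For every $\delta\in(1,2)$, we give an example in which no coupling with error $n^{1/2-\epsilon}$ exists.
\end{abstract}

\section{Introduction}

In the Lorentz gas, a point particle travels at unit speed among fixed convex scatterers and bounces elastically on them. It is one of the few deterministic models for which a diffusion limit can be derived, and most of what is known concerns periodic arrays in the plane. When the flights are bounded (\textit{finite horizon}), Bunimovich and Sinai \cite{BS} and Bunimovich, Sinai and Chernov \cite{BSC} proved that the trajectory, rescaled by $\sqrt n$, converges to a Brownian motion.

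\medskip
When the array leaves \textit{corridors}, that is open strips without scatterers, the flights have infinite variance, and Bleher \cite{Bl} predicted the anomalous normalization $\sqrt{n\log n}$. The central limit theorem was obtained by Sz\'asz and Varj\'u \cite{SV}, and the invariance principle by Chernov and Dolgopyat \cite{CD}.

\medskip
These works use periodicity to reduce the dynamics to a torus. In 1981, Sinai asked what happens if finitely many scatterers are modified. After the work of Sz\'asz and Telcs \cite{ST} on random walks, Dolgopyat, Sz\'asz and Varj\'u \cite{DSV} showed that the limit is unchanged when the horizon is finite. Random walk models of the infinite horizon case were studied by Paulin and Sz\'asz \cite{PS} and by N\'andori \cite{Na}, see also the survey \cite{Sz}.

\medskip
A crystal, however, has defects at arbitrarily large distances. Dolgopyat and N\'andori \cite{DN} mention sparse impurities as a subject for future work, and the recent survey of Demers and Liverani \cite[Section 5.6.3]{DL} records that, without periodicity, diffusion has been established only for local perturbations. Our purpose is to treat infinite sets of defects, of any growth exponent smaller than one, with or without corridors.

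\medskip
Here is the setting. A \textit{scatterer} is a compact convex subset of $\R^2$ with $C^3$ boundary. A family $\cC$ of scatterers is a \textit{regular configuration} if, for some $\kappa\in(0,1)$, the curvature satisfies $\kappa\le\cK\le1/\kappa$ and $|\cK'|\le1/\kappa$, and distinct scatterers are at distance at least $\kappa$. A collision on $O\in\cC$ is a point $x=(r,\varphi)$ of $M_O=\partial O\times(-\pi/2,\pi/2)$, where $r$ is the arclength and $\varphi$ the angle between the outgoing velocity and the normal. We write $q(x)$ for its position and $\tau(x)$ for the length of the next flight. The collision map $T$ on $M=\bigcup_OM_O$ preserves $\dr\mu=\cos\varphi\,\dr r\,\dr\varphi$. We set
\[
x_k=T^kx_0,\qquad q_k=q(x_k),\qquad t_k=\sum_{j<k}\tau(x_j),\qquad Y_k=(q_k,t_k)\in\R^3,
\]
and we denote by $Q(t)$ the position at time $t$.

\medskip
Fix a non-empty $\Z^2$-periodic regular configuration $\cC^0$. Its objects are denoted by $M^0$, $T_0$, $\tau^0$, $Y^0$, and so on. Let $\bar\mu$ be the normalized invariant measure on $M^0/\Z^2$ and $\bar\tau=\int\tau^0\dr\bar\mu$. The \textit{free process} is $Z_k=Y^0_k-Y^0_0$, with initial point of law $\bar\mu$.

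\begin{assumption}\label{A1}
Either $\cC^0$ has finite horizon, and then $a_n=\sqrt n$, or it has two non-parallel corridors, and then $a_n=\sqrt{n\log n}$.
\end{assumption}

By \cite{BS,BSC,CD}, there is then a centered planar Brownian motion $B$, with invertible covariance matrix $\Sigma$, such that under $\bar\mu$
\begin{equation}\label{wip}
\big(a_n^{-1}(q^0_{\lfloor nt\rfloor}-q^0_0)\big)_{t\ge0}\longrightarrow(B_t)_{t\ge0}
\end{equation}
in law, for the locally uniform topology.

\medskip
Let now $\cC$ be another regular configuration. A \textit{defect} is a scatterer which belongs to exactly one of $\cC$ and $\cC^0$. A segment is \textit{unobstructed} if it meets the interior of no scatterer of $\cC$. We write $D(z,R)$ for the open disc of center $z$ and radius $R$.

\begin{assumption}\label{A2}
There are $\delta\in[0,1)$, $C>0$ and a finite set $\Omega$ of directions such that:
\begin{enumerate}[label=(\roman*)]
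\item for all $R\ge1$, at most $CR^\delta$ defects meet $D(0,R)$;
\item the direction of any unobstructed segment of length $m$ is within $C/m$ of $\Omega$.
\end{enumerate}
\end{assumption}

Condition \textit{(ii)} only limits how much can be erased. By Lemma \ref{cover}, it holds for $\cC^0$, and it survives adding scatterers and slightly moving or deforming the original ones. One may also erase scatterers, provided that every disc of radius $R$ loses $o(R)$ of them, uniformly. The defects may block corridors, and they may form disordered islands of unbounded size. Our main result is the following.

\begin{theorem}\label{main}
Let Assumptions \ref{A1} and \ref{A2} hold, let $x_0$ have any law $\nu\ll\mu$, and let $\gamma>\delta/2$. For each $n$, there is a coupling of $(Y_k)_{k\le n}$ and $(Z_k)_{k\le n}$ such that, as $n\to\infty$,
\begin{equation}\label{approx}
n^{-\gamma}\max_{k\le n}|Y_k-Z_k|\longrightarrow0\quad\text{in probability}.
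\end{equation}
Consequently, with $B$ as in \eqref{wip}, we have in law, for the locally uniform topology,
\[
(a_n^{-1}q_{\lfloor nt\rfloor})_{t\ge0}\longrightarrow(B_t)_{t\ge0}\quad\text{and}\quad(a_n^{-1}Q(nt))_{t\ge0}\longrightarrow(B_{t/\bar\tau})_{t\ge0}.
\]
\end{theorem}

Since $\delta<1$, one can take $\gamma<1/2$. For such an approximation, the exponent one is the threshold.

\begin{proposition}\label{sharp}
For every $\delta\in(1,2)$, there are $\cC^0$ and $\cC$ satisfying Assumption \ref{A1} and conditions (i) and (ii) with this $\delta$, such that \eqref{approx} fails for every $\gamma<1/2$, every $\nu$ and every choice of couplings.
\end{proposition}

The theorem gives a quenched result for random impurities of decaying density.

\begin{corollary}\label{random}
Let Assumption \ref{A1} hold, and let $O_*$ be such that $\cC^0\cup\{O_*+z:z\in\Z^2\}$ is regular. Add each $O_*+z$ to $\cC^0$ with probability $(1+|z|)^{-\alpha}$, where $\alpha>1$. For almost every resulting configuration, the conclusions of Theorem \ref{main} hold for all $\gamma>(1-\alpha/2)_+$.
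\end{corollary}

Indeed, by the Markov inequality and the Borel--Cantelli lemma along dyadic radii, \textit{(i)} holds almost surely for every $\delta>(2-\alpha)_+$.

\medskip
The exponent in \eqref{approx} has a simple heuristic meaning. In $n$ steps, the particle explores a disc containing about $n^{\delta/2}$ defects, and in two dimensions it meets each of them only a few times. After each encounter it quickly becomes a free particle again, up to a small shift. The difficulty is that these encounters occur throughout the time interval, and that the bound on their number is itself a statement about the non-periodic dynamics.

\subsection*{Comments and relation to earlier work}

The strategy comes from B\'ethencourt \cite{Be}, who studies a kinetic Fokker--Planck particle in the half-line. Building on a construction of Bertoin \cite{Ber}, he assembles the particle with a wall from pieces of the free particle. At each visit to the wall, the free particle is run until it reaches the state required for the restart. These waiting periods are negligible because a persistence estimate bounds the number of visits. A deterministic particle never reaches a prescribed state, so we wait instead until two orbits share a stable manifold, using the coupling lemma of Young, Dolgopyat and Chernov, see \cite[Chapter 7]{CM}. The restarts are made one at a time, as in Lindeberg's replacement method.

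\medskip
The closest result is \cite{DSV}. Theorem \ref{main} extends its planar invariance principle to infinitely many defects and to infinite horizon, and adds the error bound \eqref{approx}. We use no local limit theorem. We do need an ergodicity statement, Theorem \ref{zeroone}. Results of this kind were proved for aperiodic gases by Lenci \cite{Le} and by Lenci and Troubetzkoy \cite{LT}, see also \cite{CL}, under hypotheses which exclude corridors. We therefore give a proof. It starts with Hopf's classical argument and ends with the structure of sets of finite perimeter.

\medskip
We do not treat $\delta=1$, nor periodic configurations whose corridors are all parallel. Proposition \ref{sharp} concerns \eqref{approx} only. We expect that the limiting covariance also changes in that example, but we do not prove it.

\subsection*{Kinetic description of the result}

Let $f_t(q,v)$ solve $\partial_tf+v\cdot\nabla_qf=0$ outside the scatterers, with $|v|=1$, specular reflection, and any initial probability density. The law of the first collision is absolutely continuous. Hence, for $t>0$, the rescaled density $a_n^2\int f_{nt}(a_nq,v)\dr v$ converges weakly to the fundamental solution of $\partial_tu=(2\bar\tau)^{-1}\mathrm{div}(\Sigma\nabla u)$.

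\subsection*{Plan of the paper and outline of the proof}

Section \ref{sec2} collects the tools and explains how to restart the free process. In Section \ref{sec3}, we compare $Y$ with $Z$, at the price of a cost for each visit to a defect. By invariance of $\mu$, the total cost is controlled by the number of returns to the \textit{starting region} alone. Theorem \ref{main} follows once this number is known to be $o(n^\epsilon)$. In Subsection \ref{sec_pers}, we prove this for most points of a large disc, by applying the comparison scale after scale, and then for all initial laws by a zero--one law. The latter is proved in Section \ref{sec4}. The geometric estimates and the proof of Proposition \ref{sharp} are in the appendix.

\section{Preliminaries}\label{sec2}

The letters $c,C$ denote positive constants which depend only on the configurations and on parameters that have been fixed.

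\subsection{Standard pairs}

The notions below are classical for periodic tables, see \cite[Chapters 5 and 7]{CM}, whose orientation conventions we follow. The lemmas hold for both $\cC$ and $\cC^0$, and are proved in Appendix \ref{appA}.

Let $\omega(x)$ be the angle of the outgoing velocity with a fixed axis. The time reversal $\iota(r,\varphi)=(r,-\varphi)$ preserves $\mu$, and $\iota T\iota=T^{-1}$. An unobstructed segment spends a length $O(\sqrt\epsilon)$ within distance $\epsilon$ of a given scatterer. We can thus fix $\tau_*\in(0,\kappa)$ such that any unobstructed segment of length $\kappa$ has half of its length at distance at least $\tau_*$ from all scatterers.

The lines $|\varphi|=\pi/2-k^{-2}$, $k\ge k_0$, cut each $M_O$ into \textit{strips}. The one containing $\varphi=0$ is called central. A \textit{front} is an open $C^2$ arc $W$, contained in one strip, along which
\[
\cV:=\frac{\dr\varphi}{\dr r}\in[\kappa,2/\tau_*],\qquad\Big|\frac{\dr p}{\dr\omega}\Big|\le C_1,\qquad\Big|\frac{\dr\cV}{\dr\omega}\Big|\le C_2,\qquad\text{where }p=\frac{\cos\varphi}{\cK+\cV}.
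\]
We parametrize $W$ by $\omega$. Since $|\dr\omega|=(\cK+\cV)|\dr r|$, this parameter is comparable to arclength, and we use it to measure the length $|W|$. Note that $|W|\le C\cos\varphi$ on $W$. A \textit{standard pair} $\ell=(W,\rho)$ is a front with a probability density such that $|\log\rho(\omega)-\log\rho(\omega')|\le C_3|\omega-\omega'|^{1/3}$. A \textit{standard family} is a mixture of standard pairs, and $\cZ$ denotes the mean of $1/|W|$ in the family.

Given $x_0\in W_0$, cut $TW_{k-1}$ at the discontinuities and at the boundaries of strips, and let $W_k$ be the arc containing $x_k$. We set $\cF_k=\sigma(W_0,\dots,W_k)$.

\begin{lemma}\label{growth}
One can fix $C_1,C_2$, then any large $k_0$, then any large $C_3$, so that for some $\Lambda>1$ and $\theta<1$, the following holds when $x_0$ is distributed according to a standard pair $\ell=(W,\rho)$.
\begin{enumerate}[label=(\roman*)]
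\item Given $\cF_k$, the law of $x_j$, $j\le k$, is a standard pair on $T^{j-k}W_k$. The map $T$ expands fronts by a factor $J\ge\Lambda$, with $J(x)\asymp\tau(x)/\cos\varphi(Tx)$. The expansion of $T^k$ varies by a bounded factor on $T^{-k}W_k$.
\item $\E_\ell[1/|W_k|]\le\theta^k/|W|+C$.
\item $\Pb_\ell(\tau(x_k)>u)\le C/(u|W|)$ for all $k\ge0$ and $u>0$.
\end{enumerate}
\end{lemma}

By \textit{(i)}, $q_j$ varies by $O(\Lambda^{j-k})$ on an atom of $\cF_k$. Summing over $j$ for the time coordinate, we see that
\begin{equation}\label{freeze}
\text{the path $(Y_j)_{j\le k}$ varies by $O(1)$, in the uniform norm, on each atom of $\cF_k$.}
\end{equation}

Partition each strip into maximal segments of slope $\kappa$. This makes $\mu(\cdot\,|M_O)$ a standard family with $\cZ\le C$. We call \textit{unstable $n$-leaves} the arcs $W_n$ issued from these segments, and \textit{stable $n$-leaves} their images by $\iota$. Each of the two families partitions $M$ modulo a null set, and the conditional measures of $\mu$ on the leaves are comparable to normalized length.

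To bound the size of leaves, let $\cl(x)$ be the supremum of the $\epsilon\le1$ with two properties: $x$ is at distance at least $\epsilon$ from the boundary of its strip, and the convex hull of $D(q(x),\epsilon)\cup\{q(Tx)\}$ meets no scatterer other than those of $x$ and $Tx$. Set
\[
r^s(x)=\inf_{j\ge0}\Lambda^j\cl(T^jx),\qquad r^u=r^s\circ\iota.
\]

\begin{lemma}\label{leaves}
\begin{enumerate}[label=(\roman*)]
\item For all $n$ and almost all $x$, the stable (resp.\ unstable) $n$-leaf of $x$ extends to distance at least $cr^s(x)$ (resp.\ $cr^u(x)$) on both sides of $x$.
\item For all $O$, $j$ and $\epsilon$, we have $\mu(x\in M_O:\cl(T^jx)<\epsilon)\le C\epsilon$. Hence $\mu(M_O\cap\{r^s\wedge r^u<\epsilon\})\le C\epsilon$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{flux}
Let $\Delta$ be a disc of bounded radius, and let $V_\Delta$ be the set of $x\in M$ whose flight meets $\Delta$. Then $\mu(V_\Delta\cap\{\tau>u\})\le C/(1+u)$ for $u\ge0$. Moreover, the image of $\mu|_{V_\Delta}$ by $T$ is at most $C$ times a standard family with $\cZ\le C$. Finally, $\bar\mu(\tau^0>u)\le Cu^{-2}$.
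\end{lemma}

\subsection{Restarting the free process, and a zero--one law}

We use the coupling lemma for periodic dispersing billiards, with finite or infinite horizon, see \cite[Lemma 7.24]{CM}.

\begin{theorem}[Coupling lemma]\label{coupling}
For every $\cZ_*$ there are $C$ and $\vartheta<1$ with the following property. Two standard families in $M^0$ with $\cZ\le\cZ_*$ admit a coupling $(x,y)$ and a random time $\Upsilon$, with $\Pb(\Upsilon>k)\le C\vartheta^k$, such that $T_0^\Upsilon x$ and $T_0^\Upsilon y$ lie on the same local stable manifold modulo $\Z^2$.
\end{theorem}

The definitions in \cite{CM} use other constants and a weaker regularity condition on $\rho$. A bounded number of iterations turns families as above into proper standard families in that sense.

Let $\lambda$ be large and $g=\lceil\log^2\lambda\rceil$. A \textit{test function} is a function $F$ of a finite path in $\R^3$, with values in $[0,1]$, such that $|F(y)-F(y')|\le\|y-y'\|/\lambda$ for the uniform norm. The cost of a restart from $x$ is
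\[
h(x)=1\wedge\frac{g+t^0_g(x)}{\lambda},
\]
with the convention that $t_g^0(x)=0$ if $x\notin M^0$.

\begin{lemma}\label{restart}
Let $\ell=(W,\rho)$ be a standard pair in $M^0$, let $F$ be a test function, and set $e(\ell)=|\E_\ell F(Y^0-Y_0^0)-\E F(Z)|$. If $|W|\ge\lambda^{-20}$, then $e(\ell)\le C\E_\ell[h]$. In all cases, $\E_\ell[h]$ and $e(\ell)$ are at most $Cg^2/(\lambda|W|)$.
\end{lemma}

\begin{proof}
Let $|W|\ge\lambda^{-20}$. By Lemma \ref{growth}-\textit{(ii)}, the image of $\ell$ after $\lfloor g/2\rfloor$ steps has $\cZ\le C$. We couple it with the invariant measure $\bar\mu$ and pull back. This gives $x\sim\ell$ and $y\sim\bar\mu$ whose orbits share a stable manifold at time $g$, except with probability $C\vartheta^{g/2}\le1/\lambda$. From then on, the orbits approach each other exponentially fast, up to a fixed translation. So the two centered paths differ by at most $2t_g^0(x)+2t_g^0(y)+C$. Since $\E t^0_g(y)=g\bar\tau$, the first claim follows.

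By Lemma \ref{growth}-\textit{(iii)}, each of the first $g$ flights contributes at most $C\log\lambda/(\lambda|W|)$ to $\E_\ell[h]$. This gives the second claim, the bound on $e(\ell)$ being trivial if $|W|<\lambda^{-20}$.
\end{proof}

Recall that $M$ splits into a conservative part and a dissipative part, and that almost every orbit of the latter visits any set of finite measure finitely often. The next result is proved in Section \ref{sec4}.

\begin{theorem}\label{zeroone}
Every $T$-invariant measurable subset $E$ of the conservative part satisfies $\mu(E)=0$ or $\mu(M\setminus E)=0$.
\end{theorem}

\section{The particle among the defects and its scaling limit}\label{sec3}

A law $\nu$ is called \textit{smooth} if it is carried by finitely many $M_O$, on each of which $\log(\dr\nu/\dr\mu)$ is Lipschitz. Such laws are dense in total variation among absolutely continuous laws. If $C_3$ is large enough, $\nu$ is a standard family on the $0$-leaves, and $W_k$ is then the unstable $k$-leaf of $x_k$. We denote by $M_R$ the union of the $M_O$ such that $O$ meets $D(0,R)$.

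\subsection{Comparison with the free process}

Let $V$ be the set of $x\in M$ such that the convex hull of the scatterers of $x$ and $Tx$ meets a defect. If $x\notin V$, then $x,Tx\in M^0$ and $T_0x=Tx$. The event $\{x_k\in V\}$ belongs to $\cF_{k+1}$.

The \textit{spliced path} $H^k$ follows $Y$ up to time $k$. Afterwards, its increments are those of the $T_0$-orbit of $x_k$ if $x_k\in M^0$, and those of an independent copy of $Z$ otherwise. The cost of a visit is
\[
\chi(x)=\one_V(x)\min\Big\{1,\ \tau(x)/\lambda+h(x)+h(Tx)+\one_{\{r^u(Tx)<\lambda^{-4}\}}\Big\}.
\]

\begin{proposition}\label{compare}
Let $\nu$ be smooth, let $s\le\sigma$ be bounded stopping times, and let $F$ be a test function, which may depend on $s$. Then
\[
\big|\E[F(H^\sigma)-F(H^s)\,|\,\cF_s]\big|\le C\,\E\Big[\sum_{s\le k<\sigma}\chi(x_k)\,\Big|\,\cF_s\Big].
\]
\end{proposition}

\begin{proof}
Since $\{s\le k<\sigma\}\in\cF_k$, it suffices to show that on each atom of $\cF_{k+1}$,
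\begin{equation}\label{onestep}
\big|\E[F(H^{k+1})-F(H^k)\,|\,\cF_{k+1}]\big|\le C\,\E[\chi(x_k)\,|\,\cF_{k+1}].
\end{equation}
If $x_k\notin V$, then $H^k=H^{k+1}$. If $\chi(x_k)=1$ almost everywhere on the atom, there is nothing to prove. In the remaining case, $\tau(x_k)\le\lambda+C$ on the atom, and $|W_{k+1}|\ge c\lambda^{-4}$ by Lemma \ref{leaves}. Hence $J(x_k)\le C\lambda^5$ and $|T^{-1}W_{k+1}|\ge c\lambda^{-9}$. The conditional laws of $x_k$ and $x_{k+1}$ are thus standard pairs longer than $\lambda^{-20}$.

Take one independent copy of $Z$. For $j\in\{k,k+1\}$, let $\tilde H^j$ follow $Y$ up to time $j$ and continue with the increments $(Z_i-Z_j)_{i\ge j}$. By \eqref{freeze}, we may freeze the past at a price $C/\lambda\le Ch$. Lemma \ref{restart} then gives
\[
\big|\E[F(H^j)-F(\tilde H^j)\,|\,\cF_{k+1}]\big|\le C\,\E[h(x_j)\,|\,\cF_{k+1}],
\]
the left side being zero if $x_j\notin M^0$. Finally, $\|\tilde H^{k+1}-\tilde H^k\|\le2\tau(x_k)+|Z_{k+1}-Z_k|$, and the last term has mean at most $2\bar\tau$. Adding the three errors gives \eqref{onestep}.
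\end{proof}

\subsection{The total cost of the restarts}

\begin{lemma}\label{cost}
If $\lambda\le R$, then $\int_{M_R}\chi\,\dr\mu\le Cg^2R^\delta/\lambda$.
\end{lemma}

\begin{proof}
Surround each defect $d$ with a disc $\Delta_d$ of fixed large radius, so that $V\subset\bigcup_dV_{\Delta_d}$. Let $|d|$ be its distance to the origin. A flight longer than $R$ which starts in $M_R$ and meets $\Delta_d$ has length at least $c(R\vee|d|)$. By Lemma \ref{flux} and Assumption \ref{A2}-\textit{(i)}, such flights have total measure at most $C\sum_d(R\vee|d|)^{-1}\le CR^{\delta-1}$.

The other flights involve only the $O(R^\delta)$ defects with $|d|\le4R$. For each of them, Lemmas \ref{flux} and \ref{restart} give
\begin{equation}\label{onedefect}
\int_{V_{\Delta_d}}\big(1\wedge(\tau/\lambda)+h\circ T\big)\dr\mu\le Cg^2/\lambda.
\end{equation}
The flights of $V_{\Delta_d}$ with $\tau\le\lambda$ land on $O(\lambda^2)$ scatterers. By Lemma \ref{leaves}-\textit{(ii)}, those with $r^u\circ T<\lambda^{-4}$ have measure $O(\lambda^{-2})$.

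It remains to integrate $h(x)$, which equals $g/\lambda$ outside $M^0$. If $x\in M^0$, its flight in $\cC^0$ also meets one of these discs. Indeed, either the two flights from $x$ coincide, or the shorter one ends on a defect. Since $h(x)\le1\wedge(\tau^0(x)/\lambda)+h(T_0x)$, we conclude by \eqref{onedefect} for the configuration $\cC^0$.
\end{proof}

Let $\sigma_{L,K}$ be the time of the $(K+1)$-th visit to $M_L$, time $0$ included. The following variant of Kac's formula converts integrals into bounds along the orbit.

\begin{lemma}\label{kac}
If $\nu$ is carried by $M_L$ and $f\ge0$, then
\[
\E\sum_{k<\sigma_{L,K}}f(x_k)\le K\,\Big\|\frac{\dr\nu}{\dr\mu}\Big\|_\infty\int f\,\dr\mu.
\]
\end{lemma}

\begin{proof}
Make the change of variables $y=T^kx_0$ in the $k$-th term. A given $y$ is counted once for each $k$ such that $T^{-k}y\in M_L$ and at most $K$ of the points $y,T^{-1}y,\dots,T^{-k}y$ lie in $M_L$. There are at most $K$ such $k$.
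\end{proof}

The last ingredient is proved in Subsection \ref{sec_pers}. Let $N_L(n)=\#\{k\le n:x_k\in M_L\}$.

\begin{lemma}\label{returns}
For all $L,\epsilon>0$ and $\nu\ll\mu$, we have $n^{-\epsilon}N_L(n)\to0$ in probability.
\end{lemma}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
\textit{Step 1:} We may assume $\gamma<1/2$. Let first $\nu$ be smooth and carried by $M_L$. Choose $\epsilon>0$ with $\delta/2+2\epsilon<\gamma$, and set
\[
\lambda=n^\gamma,\qquad R=n^{1/2+\epsilon},\qquad K=\lceil n^\epsilon\rceil,\qquad\sigma=n\wedge\sigma_{L,K}\wedge\inf\{k:x_k\notin M_R\}.
\]
Lemma \ref{restart} compares $H^0$ with $Z$. Proposition \ref{compare} and Lemmas \ref{cost} and \ref{kac} compare $H^\sigma$ with $H^0$. Thus, uniformly over test functions of the first $n$ steps,
\begin{equation}\label{stopped}
|\E F(H^\sigma)-\E F(Z)|\le Cg^2KR^\delta/\lambda\longrightarrow0.
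\end{equation}
Apply this to a test function which equals $1$ on paths whose position leaves $D(0,R)$, and $0$ on those which stay in $D(0,R/2)$. Since $R/a_n\to\infty$, \eqref{wip} shows that $\Pb(x_\sigma\notin M_R)\to0$. Lemma \ref{returns} gives $\Pb(\sigma_{L,K}\le n)\to0$. Hence $\Pb(\sigma=n)\to1$, and \eqref{stopped} yields
\begin{equation}\label{dual}
\sup_F|\E F(Y)-\E F(Z)|\longrightarrow0.
\end{equation}

\step2 By approximation in total variation, \eqref{dual} holds for all $\nu\ll\mu$. By Kantorovich duality, its left side is the minimum of $\E[1\wedge(\|Y-Z\|/\lambda)]$ over all couplings. This proves \eqref{approx}.

As $n^\gamma=o(a_n)$, the first invariance principle follows from \eqref{wip}. Since $\bar\mu$ is ergodic \cite[Chapter 6]{CM}, \eqref{approx} also gives $n^{-1}\max_{k\le n}|t_k-k\bar\tau|\to0$ in probability. For $t\in[t_k,t_{k+1}]$, the point $Q(t)$ lies on the segment $[q_k,q_{k+1}]$. The second invariance principle follows, because $B$ is continuous.
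\end{proof}

\subsection{A persistence estimate}\label{sec_pers}

\begin{proof}[Proof of Lemma \ref{returns}]
Set $\beta=(1-\delta)/20$ and fix an integer $A$ with $A^{\min(\epsilon/2,\,3\beta)}>3$. In Steps 1 and 2, $L$ is large and the initial law is $\nu_L=\mu(\cdot\,|M_L)$. Its density is at most $CL^{-2}$ by Assumption \ref{A2}-\textit{(i)}. Constants do not depend on $L$. For an integer $m\ge m_0:=\lceil L^{2/(1-2\beta)}\rceil$, we use the parameters
\[
\lambda=m^{1/2-\beta}\ge L,\qquad R=m^{1/2+\beta}.
\]

\step1 We show that the free continuation is unlikely to come back. For a time $s$, let $\mathcal A_s$ be the set of paths whose position is outside $D(0,R)$ at some time in $[s,s+Am]$, or inside $D(0,2\lambda)$ at some time in $[s+m,s+Am]$. Let $F_s=(1-\mathrm{dist}(\cdot,\mathcal A_s)/\lambda)_+$, and let $\psi$ be the indicator of $M_L\cap\{t_g^0>R/5\text{ or }r^u<\lambda^{-4}\}$. We claim that on $\{x_s\in M_L\}$,
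\begin{equation}\label{freereturn}
\E[F_s(H^s)\,|\,\cF_s]\le1/A+\E[\psi(x_s)\,|\,\cF_s].
\end{equation}

Let $p_m$ be the supremum, over $|z|\le R/2$, of the probability that the free process started from the position $z$ leaves $D(0,R-\lambda)$ by time $Am$, or enters $D(0,3\lambda)$ during $[m/2,Am]$. We have $\lambda=o(a_m)$ and $a_m=o(R)$, and points are polar for $B$. So \eqref{wip}, applied along subsequences where $z/a_m$ converges in $\R^2\cup\{\infty\}$, gives $p_m\to0$.

If $x_s\notin M^0$, the left side of \eqref{freereturn} is at most $p_m$. Otherwise we may assume that $|W_s|\ge c\lambda^{-4}$, since if not, $\psi=1$ on $W_s$. After $g$ steps of $T_0$, we get a standard family with $\cZ\le C$. Consider one of its pairs, with front $W$. If $t^0_g(x_s)>R/5$ on the whole pair, it is accounted for by $\psi$. If not, the path has stayed in $D(0,R/2)$, and by \eqref{freeze} and Lemma \ref{restart}, the conditional expectation of $F_s(H^s)$ is at most $p_m+Cg^2/(\lambda|W|)$. Averaging over the pairs proves \eqref{freereturn} for $L$ large.

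\step2 We count the visits scale by scale. Let $K=\lceil n^\epsilon\rceil$, and let $\mathcal T$ be the set of $k\le n$ with $x_k\in M_L$ and $k<\sigma_{L,K}$. Let $b(m)$ be the expected number of blocks $[im,(i+1)m)$ which meet $\mathcal T$. Then
\[
\E[N_L(n)\wedge K]\le m_0\,b(m_0),\qquad b(m)=1\quad\text{for }m>n.
\]

Consider a block $I$ of length $Am$ which meets $\mathcal T$, and let $s=\min(I\cap\mathcal T)$. Call $I$ \textit{late} if $I\cap\mathcal T$ contains a time $k\ge s+m$. Let $\sigma$ be the minimum of the end of $I$, of $\sigma_{L,K}$, and of the first exit time from $M_R$ after $s$. If $I$ is late, then $H^\sigma$ records either this exit or the late visit, so that $F_s(H^\sigma)=1$. By Proposition \ref{compare} and \eqref{freereturn},
\[
\Pb(I\text{ is late}\,|\,\cF_s)\le\frac1A+\E\Big[\psi(x_s)+C\sum_{s\le k<\sigma}\chi(x_k)\,\Big|\,\cF_s\Big].
\]
The intervals $[s,\sigma)$ of different blocks are disjoint and precede $\sigma_{L,K}$, so the last terms can be summed with Lemma \ref{kac}. By Lemmas \ref{leaves}, \ref{flux} and \ref{cost} and the invariance of $\bar\mu$,
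\[
\int\psi\,\dr\mu+\int_{M_R}\chi\,\dr\mu\le CL^2\big(g^3R^{-2}+\lambda^{-4}\big)+Cg^2R^\delta/\lambda\le Cm^{-3\beta}.
\]
A late block contains at most $A$ visited blocks of length $m$, and any other block contains at most two. Therefore
\[
b(m)\le3\,b(Am)+CKL^{-2}m^{-3\beta}\qquad\text{for all }m\ge m_0.
\]
We iterate from $m_0$ until the scale exceeds $n$. By the choice of $A$, we get $b(m_0)\le3n^{\epsilon/2}+CKL^{-2}m_0^{-3\beta}$. Since $m_0L^{-2}\le Cm_0^{2\beta}$,
\begin{equation}\label{box}
\limsup_{n\to\infty}K^{-1}\,\E_{\nu_L}[N_L(n)\wedge K]\le Cm_0^{-\beta}\le CL^{-\beta}.
\end{equation}

\step3 Fix any $L_0$ and set $f_n=1\wedge(n^{-\epsilon}N_{L_0}(n))$. Let $f$ be a weak-$*$ limit point of $(f_n)$ in $L^\infty(\mu)$. It is invariant, since $|f_n\circ T-f_n|\le n^{-\epsilon}$, and it vanishes on the dissipative part. By Theorem \ref{zeroone}, it is almost everywhere constant. Since $N_{L_0}\le N_L$ for $L\ge L_0$, \eqref{box} shows that this constant is $O(L^{-\beta})$ for all large $L$. Hence $f=0$, and $\E_\nu[f_n]\to0$ for every $\nu\ll\mu$.
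\end{proof}

\section{The zero--one law}\label{sec4}

\begin{proof}[Proof of Theorem \ref{zeroone}]
Fix a scatterer $O$ and an open rectangle $P$ with compact closure in $M_O$. We take $k_0$ so large that this closure lies in the central strip. Near $P$, the measure $\mu$ is comparable to Lebesgue measure. The main point is that $\one_E$ is almost everywhere constant on $P$.

\step1 There are unions $E^s_n\subset M_O$ of stable $n$-leaves such that $\mu(E_n^s\triangle(E\cap M_O))\to0$.

Given $\eta>0$, take a Lipschitz function $u:M_O\to[0,1]$ with $\|u-\one_E\|_{L^1(M_O)}\le\eta$. Let $u_{k,n}(x)$ be the value of $u$ at the $k$-th return of $x$ to $M_O$ if this return occurs by time $n$, and $0$ otherwise. For $k$ large, the oscillation of $u_{k,n}$ on a stable $n$-leaf is at most $1/4$, by contraction. On the conservative part, the return map preserves $\mu$ and $E$. On the dissipative part, the points with $k$ returns have small measure. So $\limsup_n\|u_{k,n}-\one_E\|_{L^1(M_O)}\le2\eta$ for $k$ large. The leaves on which the mean of $u_{k,n}$ exceeds $1/2$ then approximate $E\cap M_O$ within $9\eta$ for large $n$.

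The same argument for $\iota E$ gives approximating unions $E_n^u$ of unstable $n$-leaves.

\step2 The set $E$ has finite perimeter in $P$.

Let $S$ be a square of small side $\epsilon$ which meets $P$, and let $G=\{r^s\wedge r^u\ge A\epsilon\}$. If the constant $A$ is large, the stable $n$-leaf of any point of $S\cap G$ crosses the unstable $n$-leaf of any other. For $X,X'\subset S\cap G$, let $[X,X']$ be the set of crossings of the stable leaves through $X$ with the unstable leaves through $X'$. We claim that, uniformly in $n$,
\begin{equation}\label{product}
\mu([X,X'])\ge c\,\epsilon^{-2}\mu(X)\mu(X').
\end{equation}
Locally, the stable leaves are the level sets of $\zeta=(\varphi+\kappa r)\circ T^n$. If $e$ is a unit vector tangent to the leaf, the invariance of $\mu$ gives
\[
|\nabla\zeta|\cdot|\partial_e(r\circ T^n)|\cdot\cos(\varphi\circ T^n)=\cos\varphi.
\]
By Lemma \ref{growth}-\textit{(i)} and time reversal, $|\nabla\zeta|$ thus varies by a bounded factor along each leaf. Let $w$ be the mass of the set of leaves meeting $X$, for the transverse measure $\dr\zeta/\sup|\nabla\zeta|$, the supremum being taken on the leaf. The coarea formula gives $\mu(X)\le C\epsilon w$. A curve which crosses all these leaves meets them in a set of length at least $w$. So an unstable leaf through $X'$ meets $[X,X']$ in length at least $c\mu(X)/\epsilon$, while it meets $X'$ in length at most $C\epsilon$. Integrating over the unstable leaves proves \eqref{product}.

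Take $X=S\cap G\cap E_n^s$ and $X'=(S\cap G)\setminus E_n^u$. Then $[X,X']\subset E_n^s\setminus E_n^u$, whose measure tends to $0$. Hence $\one_E$ is almost everywhere constant on $S\cap G$. For a small vector $v$, we cover $P$ by overlapping squares of side $\epsilon=3|v|$, and Lemma \ref{leaves}-\textit{(ii)} gives
\[
\int_P|\one_E(x+v)-\one_E(x)|\,\dr x\le C\mu(M_O\setminus G)\le C|v|.
\]
So $\one_E$ has bounded variation in $P$.

\step3 This perimeter is zero.

We use De Giorgi's structure theorem \cite[Section 5.7]{EG}. The perimeter is the length $\mathcal H^1$ of the reduced boundary. Up to a set of length zero, the latter is a countable union of compact subsets of $C^1$ arcs. At each of their points $x$, the blow-ups of $E$ converge in $L^1_{\mathrm{loc}}$ to a half-plane $\Pi_x$ bounded by the tangent line.

Suppose that the perimeter is positive. The \textit{stable cone}, made of the slopes in $[-2/\tau_*,-\kappa]$, is disjoint from its image by $\iota$. Replacing $(E,P)$ by $(\iota E,\iota P)$ if necessary, we find a compact subset $\Gamma\subset P$ of one of these sets, of positive length, on which the tangent is outside the stable cone.

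Call a point singular if its forward orbit has a tangency, has an infinite flight, or meets the boundary of a strip. Infinite flights have their direction in $\Omega$. So, by \eqref{mirror} below and time reversal, the singular points of $P$ lie on countably many $C^1$ arcs tangent to the stable cone. These arcs meet $\Gamma$ in a countable set. Shrinking $\Gamma$, we may assume that it contains no singular point.

Let $x\in\Gamma$. If $A$ is large enough, the stable $n$-leaf of any $y\in D(x,\epsilon)$ with $r^s(y)\ge A\epsilon$ has an arc of length $\epsilon$ on each side of $\partial\Pi_x$, within $D(x,CA\epsilon)$. One of these arcs lies in $E^s_n\triangle\Pi_x$. Integrating over the leaves and letting $n\to\infty$, we obtain
\[
\mu\big(D(x,\epsilon)\cap\{r^s\ge A\epsilon\}\big)\le C\mu\big((E\triangle\Pi_x)\cap D(x,CA\epsilon)\big)=o(\epsilon^2).
\]
Thus $r^s<A\epsilon$ on most of $D(x,\epsilon)$ when $\epsilon$ is small. We integrate over $x\in\Gamma$, using Fatou's lemma and $\mathcal H^1(\Gamma\cap D(y,\epsilon))\le C\epsilon$. With $\Gamma^\epsilon$ the $\epsilon$-neighbourhood of $\Gamma$, this gives
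\begin{equation}\label{lower}
\liminf_{\epsilon\to0}\epsilon^{-1}\mu\big(\Gamma^\epsilon\cap\{r^s<A\epsilon\}\big)>0.
\end{equation}
On the other hand, fix $j_0$. As $\Gamma$ is compact and has no singular point, the functions $\cl\circ T^j$, $j\le j_0$, are bounded below near $\Gamma$. For small $\epsilon$, only the times $j>j_0$ can make $r^s<A\epsilon$ on $\Gamma^\epsilon$. By Lemma \ref{leaves}-\textit{(ii)}, the left side of \eqref{lower} is at most $CA\Lambda^{-j_0}$. Letting $j_0\to\infty$ gives a contradiction.

\step4 It follows that $\one_E$ is almost everywhere constant on $P$, hence on each $M_O$. If both values occurred, a generic segment between scatterers of the two kinds would cross two consecutive scatterers of different kinds transversally. A set of flights of positive measure would join them, contradicting the invariance of $E$.
\end{proof}

\section*{Appendix}
\appendix

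\section{Some geometric estimates}\label{appA}

\begin{lemma}\label{cover}
Let $\Delta$ be an open disc. Suppose that, uniformly over the discs of radius $R$, only $o(R)$ of the translates $\Delta+z$, $z\in\Z^2$, which meet the disc are not contained in a scatterer of $\cC$. Then Assumption \ref{A2}-(ii) holds.
\end{lemma}

\begin{proof}
An unobstructed segment of length $l$ meets only $o(l)$ translates. Fix a direction $e$. If $e$ is irrational, then by minimality and compactness, every segment of some fixed length with direction near $e$ meets a translate. So unobstructed segments with direction near $e$ have bounded length.

If $e$ is rational, let $\Delta'$ be the concentric disc of half the radius. A segment making a small angle $\alpha$ with $e$, and longer than $C/\alpha$, crosses one of the bands $\Delta'+z+\R e$. In doing so, it meets at least $c/\alpha$ translates within a length $C/\alpha$. For small $\alpha$, it is thus obstructed. We conclude by covering the circle of directions with finitely many of these neighbourhoods.
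\end{proof}

A \textit{beam} is a family of half-lines $t\mapsto q(\omega)+t(\cos\omega,\sin\omega)$, $\omega\in W$. It is issued either from a front, or from a single point at distance at least $\tau_*$ from the scatterers, in which case $p=0$. Its Jacobian in $(\omega,t)$ is $t+p$. With $s=\tau+p$, and the index $1$ for the next collision, the mirror equation \cite[Chapter 3]{CM} reads
\begin{equation}\label{mirror}
\cos\varphi_1|\dr r_1|=s|\dr\omega|,\quad\cV_1=\cK_1+\frac{\cos\varphi_1}s,\quad J=\Big|\frac{\dr\omega_1}{\dr\omega}\Big|=1+\frac{2\cK_1s}{\cos\varphi_1},\quad\frac1{p_1}=\frac1s+\frac{2\cK_1}{\cos\varphi_1}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{growth}]
We follow the scheme of \cite[Chapter 5]{CM}, with Step 2 replacing periodicity.

\step1 By \eqref{mirror}, $\cV_1\in[\kappa,2/\tau_*]$ and $J\ge\Lambda:=1+2\kappa\tau_*$. Moreover $|\dr s|\le|\dr p|+|\dr q|+|\dr r_1|\le(C_1+C)|\dr\omega_1|$, where $C$ does not depend on $C_1$. Since $p_1=s/J\le\cos\varphi_1/(2\kappa)$, differentiating the last identity of \eqref{mirror} gives
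\[
|\dr p_1/\dr\omega_1|\le\Lambda^{-2}(C_1+C)+C\le C_1
\]
for $C_1$ large. The second identity then bounds $|\dr\cV_1/\dr\omega_1|$, which fixes $C_2$. So the images are fronts.

Next, $|\dr\log J|\le C|\dr\omega_1|/\cos\varphi_1$. The $k$-th strip has width $O(k^{-3})$ and $\cos\varphi_1\asymp k^{-2}$ there. Hence $\log J$ is uniformly $1/3$-H\"older in $\omega_1$ on each image front. The new densities have regularity constant $C_3\Lambda^{-1/3}+C\le C_3$ for $C_3$ large, and the distortion of $T^k$ is bounded by a geometric series. This proves \textit{(i)}.

\step2 Consider a beam with $|W|\le w_0$, where $w_0$ is small. Let $\varrho(O)$ be the distance from one of its source points to $O$. The \textit{shadow} of $O$ is the interval of those $\omega$ whose half-line meets $O$. Its length is at most $C/\varrho(O)$. If it is \textit{full}, meaning that it reaches no end of $W$, its length is at least $c/\varrho(O)$. By continuity, two scatterers are met in the same order by all the half-lines which meet both.

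For $m\ge\tau_*/2$, Assumption \ref{A2}-\textit{(ii)} places $\{\tau\ge m\}$ in a bounded number of intervals of length $C/m$. This has two consequences.
\begin{enumerate}[label=(\alph*)]
\item The half-lines with $\tau\ge m$ pass within distance $1$ of at most $Cm$ scatterers during their first $2m$ units of length.
\item A family of half-lines with $\tau\ge m$, separated from each other by full shadows with $\varrho\le Cm$, has bounded cardinality.
\end{enumerate}
A \textit{piece} is a maximal open interval of $W$ on which the flights have no tangency and end on the same scatterer, its target. Two pieces with the same target are separated, inside its shadow, by the full shadow of a scatterer standing in front of it. So each target has boundedly many pieces. By (a), there are at most $Cm$ pieces with $\inf\tau\in[m,2m)$.

Call a piece \textit{blunt} if the half-line is tangent to its target at neither end. Given two blunt pieces, their inner ends are edges of shadows of scatterers $O_a$ and $O_b$ standing in front of the respective targets. If each of these shadows overlapped the other piece, $O_a$ and $O_b$ would be met in opposite orders at the two inner ends. So one of them is a full shadow lying between the pieces. By (b), there are boundedly many blunt pieces with $\inf\tau\in[m,2m)$. For the same reason, if $w_0<c/m_1$, at most one blunt piece has $\inf\tau\le m_1$.

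\step3 Let $S(W)$ be the sum of $1/\inf J$ over the image fronts. On a piece $U$ with $\inf\tau\in[m,2m)$, the angle $\varphi_1$ is monotone and $1/J\le C\cos\varphi_1/m$. Summing over the strips, $U$ contributes at most $Cm^{-1}\sup_U(\cos\varphi_1)^{1/2}$, with $C$ independent of $k_0$. If $U$ is not blunt, the bound $|\dr\sin\varphi_1|\le Cm|\dr\omega|$ shows that $\cos^2\varphi_1\le Cm|U|$.

The pieces at scale $m$ have total length at most $C/m$. By H\"older's inequality, they contribute at most
\[
\frac Cm\Big(1+\sum_U(m|U|)^{1/4}\Big)\le Cm^{-1/4}.
\]
We use this bound for the dyadic scales beyond $m_1$. Among the remaining pieces, the blunt one contributes at most $\Lambda^{-1}+C/k_0$. Altogether,
\[
S(W)\le\Lambda^{-1}+C/k_0+Cm_1(m_1w_0)^{1/4}+Cm_1^{-1/4}\le\theta_0<1
\]
if $k_0$ and $m_1$ are large and $w_0$ is small. By subdivision, $S(W)\le C$ for all beams.

Now $\E_\ell[1/|W_1|]\le S(W)\sup\rho\le S(W)e^{C_3|W|^{1/3}}/|W|$. After decreasing $w_0$, this is at most $\theta/|W|+C$ for all fronts, with $\theta<1$, and \textit{(ii)} follows by iteration. Finally, Assumption \ref{A2}-\textit{(ii)} gives $\Pb_\ell(\tau(x_k)>u\,|\,\cF_k)\le C/(u|W_k|)$, whence \textit{(iii)}.
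\end{proof}

\begin{proof}[Proof of Lemma \ref{leaves}]
\textit{Item (i):} Let $y$ be an end of the stable $n$-leaf of $x$, at distance $l$ from $x$. At times $j\le n$, the orbits are within $C\Lambda^{-j}l$. For $j<n$, the end points of their $j$-th flights are within $C\Lambda^{-j}l/\tau(T^jx)$, by \eqref{mirror} and time reversal. For some $j$, either $T^jy$ is on the boundary of a strip, or the $j$-th flight of $y$ touches a third scatterer. Such a contact is at distance at least $\kappa$ from the end point of the flight. In both cases $\cl(T^jx)\le C\Lambda^{-j}l$, so $l\ge cr^s(x)$. Time reversal gives the unstable case.

\medskip\noindent
\textit{Item (ii):} By Lemma \ref{growth}-\textit{(ii)}, it suffices to show that $\{\cl<\epsilon\}$ has length $O(\epsilon)$ in any front $W$. We may assume that $\epsilon$ is small and $|W|\le w_0$. We discard the points within $C\epsilon$ of the ends of $W$, which takes care of the boundaries of strips. If $\cl<\epsilon$ at a remaining point $\omega$, a third scatterer $O$ comes within $\epsilon(\tau-t)/\tau$ of the point at distance $t$ along the flight, for some $t\in[\kappa/2,\tau-\kappa/2]$. So the shadow of $O$ contains some $\omega'$ with
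\[
|\omega'-\omega|\le C\epsilon\,(1/t-1/\tau).
\]
Let $\varrho(\omega)$ be the least value of $\varrho(O')$ among the scatterers $O'$ met by the half-line $\omega$, the source excluded. Then $\varrho(\omega')\le t+C$ and $\varrho(\omega)\ge\tau-C$.

Suppose first that $\tau-t$ exceeds a large constant. Then
\[
|\omega'-\omega|\le C\epsilon\,\big(1/\varrho(\omega')-1/\varrho(\omega)\big).
\]
By (b), each set $\{\varrho>u\}$ has boundedly many components. Hence the bounded function $1/\varrho$ has uniformly bounded variation. The weak type $(1,1)$ maximal inequality, applied to its derivative, shows that such points $\omega$ form a set of length $O(\epsilon)$.

Otherwise $|\omega'-\omega|\le C\epsilon/\tau^2$. The distance to $O$ along the half-line $\omega$ is convex, at most $\epsilon$ at $t$ and at least $\kappa$ at $\tau$, so this half-line does not enter $O$. Thus $\omega$ is within $C\epsilon/\tau^2$ of an edge of the shadow of $O$. By (a), such points with $\tau\in[m,2m)$ have total length at most $C\epsilon/m$. It remains to sum over dyadic $m$.
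\end{proof}

\begin{proof}[Proof of Lemma \ref{flux}]
Let $G$ be the set of points within $\kappa$ of $\Delta$ and at distance at least $\tau_*$ from the scatterers. Each flight meeting $\Delta$ spends a time at least $\kappa/2$ in $G$. Since $\dr q\,\dr\omega=\dr\mu\,\dr t$, we have for any measurable $X\subset M$
\[
\mu(V_\Delta\cap X)\le\frac2\kappa\int_G\big|\{\omega:\text{the flight through }(q,\omega)\text{ starts in }X\}\big|\,\dr q.
\]
The first claim follows from Assumption \ref{A2}-\textit{(ii)}. By Steps 1 and 3 of the proof of Lemma \ref{growth}, the uniform beam issued from $q\in G$ lands as a standard family with $\cZ\le C$, which gives the second claim. Finally, the same identity between measures gives $\int_{\{\tau^0>u\}}\tau^0\dr\bar\mu\le C/u$.
\end{proof}

\section{On the threshold}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $\cC^0$ consist of the discs of radius $2/5$ centered on $\Z^2$. Its corridors are horizontal and vertical, of width $1/5$, and every line of another direction enters a disc. Set $\eta=\delta-1$. To obtain $\cC$, add a disc of radius $1/5$ at $(i+\frac12,j+\frac12)$ whenever $|i+j|\in\{\lfloor k^{1/\eta}\rfloor:k\ge1\}$. This configuration is regular, it has $O(R^\delta)$ defects in $D(0,R)$, and it satisfies \textit{(ii)} by Lemma \ref{cover}.

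A long unobstructed segment is nearly horizontal or vertical, and stays within $3/20$ of the axis of a corridor. So it cannot pass an added disc of that corridor. It follows that the flights of $\cC$ starting in $D(0,R)$ have length $O(R^{1-\eta})$.

In the periodic gas, $\bar\mu(\tau^0>u)\ge cu^{-2}$ by \cite[Proposition 6]{SV}. Take $u=n^{1/2-\epsilon}$ and $g=\lceil\log^2n\rceil$. By Lemma \ref{growth}-\textit{(ii)} and Theorem \ref{coupling}, on $\{|W_k|\ge n^{-2}\}$, the scatterers hit at times $k+g$ and $k+g+1$ are at distance more than $u/2$ with conditional probability at least $cu^{-2}$. Moreover, $|W_k|\ge n^{-2}$ for all $k\le n$, except with probability $O(1/n)$. Making one trial every $g+1$ steps, we see that, with probability tending to one, the free process has a flight longer than $u/2$ before time $n$. By \eqref{wip}, it also stays in $D(0,n^{1/2+\epsilon})$.

Suppose that \eqref{approx} holds with $\gamma<1/2$, and choose $\epsilon$ so small that $1/2-\epsilon$ exceeds both $\gamma$ and $(1/2+\epsilon)(1-\eta)$. With probability tending to one, the perturbed particle then makes a flight longer than $u/3$ starting in $D(0,2n^{1/2+\epsilon})$. This is impossible for large $n$.
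\end{proof}

\end{document}
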